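\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\z}{\mathfrak z}
\newcommand{\cc}{\mathfrak c}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Mi}{\operatorname{Mi}}
\newcommand{\HC}{\operatorname{HC}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Coinvariants of big algebras and the logarithm of monodromy}
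\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zveryk's theorem, conjectured by Hausel, that the coinvariants of the big algebra $\B^\lambda(\g^\vee)$ under a Dynkin automorphism $\sigma$ form the big algebra $\B^\lambda(\g_\sigma^\vee)$. The proof also covers the Feigin--Frenkel center and the generalized Gaudin algebras. We realize $\operatorname{Spec}\B^\lambda(\g^\vee)$ as the zero scheme of one polynomial map on an affine space of opers, the logarithm of monodromy. This map is computed by the same recursion for $\g$ and for $\g_\sigma$, so the theorem follows by restricting it to the $\sigma$-fixed subspace. Jantzen's twining formula is recovered as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra with Langlands dual $\g^\vee$. The Feigin--Frenkel center $\z(\widehat{\g^\vee})$ has a family of quotients known as generalized Gaudin algebras \cite{FFT}. One of them is the universal big algebra $\B(\g^\vee)\subset U(\g^\vee)\otimes S(\g^\vee)$. Applying the irreducible representation $V(\lambda)$ to the first factor gives Hausel's big algebra $\B^\lambda(\g^\vee)$ \cite{Ha}. Evaluating the second factor at $\chi\in(\g^\vee)^*$ gives the algebras $\B_\chi(\g^\vee)$ and $\B^\lambda_\chi(\g^\vee)$.

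Let $\sigma$ be a Dynkin automorphism, $\g_\sigma\subset\g$ its fixed subalgebra, and $\g_\sigma^\vee$ the dual of $\g_\sigma$. For a commutative algebra $A$ on which $\sigma$ acts, put $A_\sigma=A/(b-\sigma b:b\in A)$. If $A$ is a complete topological algebra, we divide by the closure of this ideal. Motivated by Jantzen's twining formula \cite{Ja}, Hausel conjectured part (ii) of the following theorem \cite[Conjecture 4.1]{Ha}. The theorem is the main result of Zveryk \cite[Theorems 6.9 and 6.13]{Z}.

\begin{theorem}\label{t:main}
There is a graded surjection $\phi:\z(\widehat{\g^\vee})\to\z(\widehat{\g_\sigma^\vee})$, commuting with the translation operator, which induces the following isomorphisms.
\begin{itemize}
\item[(i)] $A(\g^\vee)_\sigma\simeq A(\g_\sigma^\vee)$, where $A$ is the Feigin--Frenkel center, the center of the completed enveloping algebra at the critical level, the universal Gaudin algebra, or any generalized Gaudin algebra (for instance $\B$).
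\item[(ii)] For every $\sigma$-invariant dominant weight $\lambda$ of $\g^\vee$, an isomorphism of graded algebras
$$\B^\lambda(\g^\vee)_\sigma\simeq\B^\lambda(\g_\sigma^\vee).$$
\item[(iii)] $\B_\chi(\g^\vee)_\sigma\simeq\B_{\chi'}(\g_\sigma^\vee)$ and $\B^\lambda_\chi(\g^\vee)_\sigma\simeq\B^\lambda_{\chi'}(\g_\sigma^\vee)$, whenever $\chi=\sigma\chi\in(\g^\vee)^*$ and $\chi'\in(\g_\sigma^\vee)^*$ are regular and have the same image in $\h/W$.
\end{itemize}
These isomorphisms commute with the natural maps between the algebras. On the subalgebras $S(\g^\vee)^{\g^\vee}$ and $Z(\g^\vee)$ of $\B(\g^\vee)$, both identified with $\C[\h]^W$, the map induced by $\phi$ is restriction from $\h$ to $\h^\sigma$.
\end{theorem}

The idea of comparing the two sides through $\sigma$-fixed opers is due to Zveryk. His proof has two demanding steps. The first is the $\sigma$-equivariance of the Feigin--Frenkel isomorphism, obtained from the geometric Satake equivalence and the critical line bundle on the affine Grassmannian. The second is the passage from generic $\chi$ to the whole of $\B^\lambda$, where torsion in $\B^\lambda(\g^\vee)_\sigma$ has to be excluded. For the related medium algebras, coinvariants can have torsion \cite{E}.

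We replace the first step by the observation that the Feigin--Frenkel isomorphism is determined by two visibly equivariant maps, the Harish-Chandra projection and the Miura transformation. We avoid the second step by writing down equations for $\B^\lambda$. The theorem then comes down to the fact that the equations for $\g$ restrict to the equations for $\g_\sigma$. This argument treats all types, including $A_{2n}$, in the same way, and it gives the second isomorphism in (iii) for all regular pairs rather than generic ones.

Apart from classical Lie theory, the proof of (ii) uses the Feigin--Frenkel theorem and the results of Feigin, Frenkel and Rybnikov \cite{FFR} on the eigenvalues of $\B_\chi$. Parts (i) and (iii) also use the description of Gaudin algebras in \cite{FFT}. All three are inputs to \cite{Z} as well, and none involves $\sigma$. No result of \cite{Z} is used.

Section \ref{s:prelim} states these inputs in coordinates. Section \ref{s:equations} gives the equations for $\B^\lambda$, Section \ref{s:coinv} proves Theorem \ref{t:main}, and Section \ref{s:jantzen} deduces Jantzen's formula.

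\section{Generalized Gaudin algebras and opers}\label{s:prelim}

\subsection{Canonical representatives}
Fix a triangular decomposition $\g=\n_-\oplus\h\oplus\n$ with positive roots $\Delta_+$, simple roots $\alpha_i$ and generators $f_i\in\g_{-\alpha_i}$. Let $G$ be the adjoint group and $N=\exp\n$. Similarly write $\g^\vee=\n_-^\vee\oplus\h^\vee\oplus\n^\vee$, with $\h^\vee=\h^*$ and adjoint group $G^\vee$. Weights of $\g^\vee$ are elements of $\h$, and dominant weights are assumed integral. We embed $\h$ in $(\g^\vee)^*$ as the functionals vanishing on the root spaces.

Define $\rho\in\h$ by $\alpha_i(\rho)=1$, put $p_{-1}=\sum f_i$, and complete these to an $\mathfrak{sl}_2$-triple $\{p_{-1},2\rho,p_1\}$. Let $\cc$ be the centralizer of $p_1$. Choose a basis $p_1,\dots,p_l$ of $\cc$ with $[\rho,p_j]=(d_j-1)p_j$.

Let $K$ be $\C[[t]]$, $\C((t))$ or $\C(t)$. An \textbf{oper} over $K$ is an $N(K)$-gauge class of operators $\partial_t+p_{-1}+b$ with $b\in(\h\oplus\n)\otimes K$. Each class has a unique representative
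$$\partial_t+p_{-1}+v,\qquad v=\textstyle\sum_j v_jp_j\in\cc\otimes K,$$
see \cite{DS} or \cite[\S4.2]{F}. We identify the oper with $v$. The \textbf{Miura transformation} $\Mi:\h[[t]]\to\cc[[t]]$ sends $\xi$ to the class of $\partial_t+p_{-1}-\xi$.

On constant series, $\Mi$ restricts to a map $P=\sum P_jp_j:\h\to\cc$ such that $p_{-1}+P(\xi)$ is conjugate to $p_{-1}-\xi$. By \cite{Ko}, the $P_j$ are free generators of $\C[\h]^W$, of degrees $d_j$. Chevalley's theorem extends them to free generators of
$$R:=S(\g^\vee)^{\g^\vee}=\C[(\g^\vee)^*]^{G^\vee}.$$

\subsection{Feigin--Frenkel center}
Put $\widehat\g^\vee_-=t^{-1}\g^\vee[t^{-1}]$ and $X[n]=Xt^n$. The algebra $U(\widehat\g^\vee_-)$ is graded by $\deg X[-n]=n$ and has the translation operator $\tau=-\partial_t$. It is identified with the vacuum module at the critical level, and its $\g^\vee[[t]]$-invariants form the commutative subalgebra $\z(\widehat{\g^\vee})$.

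Reducing modulo the left ideal generated by $t^{-1}\n_-^\vee[t^{-1}]$ gives the Harish-Chandra homomorphism
$$\HC:\z(\widehat{\g^\vee})\to U(t^{-1}\h^\vee[t^{-1}])=\C\bigl[\h[[t]]\bigr].$$
Here $H[-n-1]$ is viewed as the function $\sum\xi_kt^k\mapsto\xi_n(H)$.

\begin{theorem}[{\cite{FF}, \cite[\S4.3 and Chapter 8]{F}; see also \cite[\S2]{MM}}]\label{t:FF}
The maps $\HC$ and $\Mi^*:\C\bigl[\cc[[t]]\bigr]\to\C\bigl[\h[[t]]\bigr]$ are injective and have the same image. They therefore define an isomorphism
$$\z(\widehat{\g^\vee})\simeq\C\bigl[\cc[[t]]\bigr].$$
If $S_j$ corresponds to the function $v\mapsto v_j(0)$, then $S_j$ is homogeneous of degree $d_j$ and $\tau^nS_j$ corresponds to $v\mapsto v_j^{(n)}(0)$.

The center of the completed enveloping algebra is $\varprojlim_n\C\bigl[t^{-n}\cc[[t]]\bigr]$. Under this identification the Fourier coefficients of the field of $S_j$ are the Laurent coefficients of $v_j$.
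\end{theorem}

\subsection{Generalized Gaudin algebras}
Fix distinct points $z_1,\dots,z_r\in\C$, $r\ge1$, and positive integers $\mathbf m=(m_1,\dots,m_r,m_\infty)$. Put
$$\mathfrak q=\bigoplus_i\g^\vee[t]/t^{m_i}\g^\vee[t]\ \oplus\ t\g^\vee[t]/t^{m_\infty}\g^\vee[t].$$
For $X\in\g^\vee$ and $u\ne z_i$ let
$$X(u)=\sum_i\sum_{k=0}^{m_i-1}\frac{X[k]^{(i)}}{(u-z_i)^{k+1}}-\sum_{k=1}^{m_\infty-1}X[k]^{(\infty)}u^{k-1}\in\mathfrak q.$$
The rule $X[-n-1]\mapsto\partial_u^nX(u)/n!$ defines an anti-homomorphism $\Psi_u:U(\widehat\g^\vee_-)\to U(\mathfrak q)$ with $\Psi_u\tau=\partial_u\Psi_u$. The \textbf{generalized Gaudin algebra} $\Zc^{\mathbf m}$ is $\Psi_u(\z(\widehat{\g^\vee}))$, which does not depend on $u$. The \textbf{universal Gaudin algebra} is $\varprojlim_{\mathbf m}\Zc^{\mathbf m}$. (Its uncompleted version, defined by not truncating $\mathfrak q$, is a copy of $\z(\widehat{\g^\vee})$, since $\Psi_u$ is then injective.)

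The \textbf{universal big algebra} $\B$ is the case $r=1$, $z_1=0$, $\mathbf m=(1,2)$. Writing $-X[1]^{(\infty)}=1\otimes X$, we have $U(\mathfrak q)=U(\g^\vee)\otimes S(\g^\vee)$. Elements of $\B$ are thus $G^\vee$-equivariant polynomial maps $b:(\g^\vee)^*\to U(\g^\vee)$, graded by their degree, and
\begin{equation}\label{e:psi}
\Psi_u(X[-n-1])(\chi)=(-1)^nu^{-n-1}X+\delta_{n,0}\,\chi(X).
\end{equation}
The algebras $\B^\lambda$, $\B_\chi$ and $\B^\lambda_\chi$ are the images of $\B$ in $\End V(\lambda)\otimes S(\g^\vee)$, $U(\g^\vee)$ and $\End V(\lambda)$, respectively.

\begin{lemma}\label{l:gens}
We have $\Psi_u(S_j)=\sum_{k=0}^{d_j}B_{j,k}u^{k-d_j}$, where $B_{j,k}$ has degree $k$. The elements $B_{j,k}$ generate $\B$, and
$$B_{j,d_j}(\chi)=P_j(\chi),\qquad B_{j,d_j-1}(\chi)=d_\chi P_j\in\g^\vee.$$
\end{lemma}

\begin{proof}
The expansion follows from \eqref{e:psi} and the homogeneity of $S_j$. The derivatives of a Laurent polynomial at a point $u\ne0$ span the same space as its coefficients, so the $B_{j,k}$ generate $\B$.

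Only monomials in the elements $X[-1]$ contribute to the coefficients of $u^0$ and $u^{-1}$. Hence $\Psi_u(S_j)(\chi)=Q(\chi)+u^{-1}d_\chi Q+O(u^{-2})$ for some $Q\in R$. For $\chi\in\h$, the number $Q(\chi)$ is the value of $\HC(S_j)$ at the constant series $\chi$, which is $P_j(\chi)$. So $Q=P_j$.
\end{proof}

\subsection{Spectra}
Let $\X$ be the vector space of opers
$$v=\sum_j\sum_{k=0}^{d_j}x_{j,k}\,t^{k-d_j}p_j.$$
We denote its points by $x$ and put $x_k=\sum_jx_{j,k}p_j$. By Lemma \ref{l:gens}, the assignment $x_{j,k}\mapsto B_{j,k}$ is a surjection $\C[\X]\to\B$ which identifies $\C[x_{1,d_1},\dots,x_{l,d_l}]$ with $R$. In particular, joint eigenvalues of $\B_\chi$ are points of $\X$. Define affine subspaces
$$\X^\lambda=\{x:\ x_0=P(\lambda+\rho)-\tfrac14p_1\},\qquad \X_\chi=\{x:\ x_{j,d_j}=P_j(\chi)\text{ for all }j\}.$$
These conditions fix the residue at $0$ and the $2$-residue at $\infty$.

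\begin{theorem}[{\cite[Corollaries 2, 3 and Lemma 2]{FFR}}]\label{t:FFR}
Let $\lambda$ be dominant and $\chi\in(\g^\vee)^*$ regular.
\begin{itemize}
\item[(i)] $\B_\chi$ has a cyclic vector in $V(\lambda)$.
\item[(ii)] The joint eigenvalues of $\B_\chi$ on $V(\lambda)$ are exactly the points of $\X^\lambda\cap\X_\chi$ with trivial monodromy.
\item[(iii)] If $\chi\in\h$ is real, then $\B_\chi$ is diagonalizable on $V(\lambda)$.
\end{itemize}
\end{theorem}

Note that (ii) is only a statement about sets. The next result is not needed for Theorem \ref{t:main}(ii). Let $\Op^{\mathbf m}$ be the space of $v\in\cc\otimes\C(t)$ such that each $v_j$ has a pole of order at most $m_id_j$ at $z_i$, has no other finite poles, and is $O(t^{(m_\infty-2)d_j})$ at infinity. In the case defining $\B$, this space is $\X$.

\begin{theorem}[{\cite[Theorems 5.7 and 5.8]{FFT}}]\label{t:FFT}
There is an isomorphism $\C[\Op^{\mathbf m}]\simeq\Zc^{\mathbf m}$ sending the function $v\mapsto v_j(u)$ to $\Psi_u(S_j)$ for all $j$ and $u$. For regular $\chi$, it induces an isomorphism $\C[\X_\chi]\simeq\B_\chi$.
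\end{theorem}

\section{Equations for big algebras}\label{s:equations}

Fix a dominant weight $\lambda$ and let $x\in\X^\lambda$. Multiplying the oper by $t$ and conjugating by $t^\rho$ turns it into
$$\nabla_x=t\partial_t-a+\sum_{k\ge1}x_kt^k,\qquad a:=\rho-p_{-1}-x_0.$$
The element $a$ does not depend on $x$. Since
$$-a=\exp(-\tfrac12\ad p_1)\bigl(p_{-1}+P(\lambda+\rho)\bigr)$$
and $\lambda+\rho$ is regular, $a$ is conjugate to $\lambda+\rho$. So $\ad a$ is semisimple, and its positive eigenvalues are the integers $\alpha(\lambda+\rho)$, $\alpha\in\Delta_+$.

The following lemma is the classical normal form at a regular singular point (cf.\ \cite{BV}). We include the proof because we need uniqueness. Grade $\C[\X^\lambda]$ by $\deg x_{j,k}=k$.

\begin{lemma}\label{l:normal}
For $x\in\X^\lambda$ there are unique elements $y_k\in\operatorname{im}(k-\ad a)$ and $e_k\in\ker(k-\ad a)$ of $\g$, $k\ge1$, such that
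\begin{equation}\label{e:normal}
\exp\Bigl(\ad\sum_{k\ge1}y_kt^k\Bigr)\nabla_x=t\partial_t-a+\sum_{k\ge1}e_kt^k.
\end{equation}
They are homogeneous polynomials in $x$ of degree $k$. The oper $x$ has trivial monodromy if and only if the finite sum $e(x):=\sum_ke_k$ vanishes.
\end{lemma}

\begin{proof}
Comparing coefficients of $t^k$ in \eqref{e:normal} gives
$$e_k+(k-\ad a)y_k=x_k+Q_k.$$
Here $Q_k$ is a Lie polynomial in $a$ and the $x_i,y_i$ with $1\le i<k$, and it has degree $k$ if $x_i,y_i$ are given degree $i$. Since $\g=\ker(k-\ad a)\oplus\operatorname{im}(k-\ad a)$, this equation has exactly one solution $(e_k,y_k)$ of the required form, and the solution is linear in the right-hand side. Induction on $k$ proves the first two assertions.

A formal gauge equivalence between systems with a simple pole converges, so it preserves monodromy. Conjugation by $t^{-a}\in G(\C[t^{\pm1}])$ turns the right-hand side of \eqref{e:normal} into $t\partial_t+e(x)$, whose monodromy is $\exp(-2\pi i\,e(x))$. The element $e(x)$ lies in the sum of the positive eigenspaces of $\ad a$, so it is nilpotent. Hence the exponential is trivial only if $e(x)=0$.
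\end{proof}

We call the polynomial map $e:\X^\lambda\to\g$ the \textbf{logarithm of monodromy}, and write $(e)$ for the ideal generated by its coordinates. In an eigenbasis of $\ad a$, this ideal has one homogeneous generator of degree $\alpha(\lambda+\rho)$ for each $\alpha\in\Delta_+$.

\begin{theorem}\label{t:pres}
The surjection $\C[\X]\to\B^\lambda$ induces isomorphisms
$$\C[\X^\lambda]/(e)\simeq\B^\lambda,\qquad \C[\X^\lambda\cap\X_\chi]/(e)\simeq\B^\lambda_\chi\quad(\chi\text{ regular}).$$
\end{theorem}

\begin{proof}
Put $A=\C[\X^\lambda]/(e)$ and $n=\dim V(\lambda)$.

\emph{The map factors through $A$.} Let $b\in\B^\lambda$ be the image of a function that vanishes at all monodromy-free points of $\X^\lambda$. For real regular $\chi\in\h$, Theorem \ref{t:FFR}(ii),(iii) shows that $b(\chi)$ is diagonalizable with zero eigenvalues, so $b(\chi)=0$. The $G^\vee$-orbits of these $\chi$ are Zariski dense and $b$ is equivariant, so $b=0$. We obtain a surjection of $R$-algebras $A\to\B^\lambda$.

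\emph{The $R$-module $A$ has $n$ generators.} The algebra $A/R_+A$ is the quotient of $\C[x_{j,k}:1\le k<d_j]$ by the coordinates of $e$. By $\mathfrak{sl}_2$-theory, the number of $j$ with $d_j>k$ equals the number of roots of height $k$. So there are $|\Delta_+|$ variables, of degrees $\alpha(\rho)$, and $|\Delta_+|$ equations, of degrees $\alpha(\lambda+\rho)$. Their common zeros form a finite set, by Theorem \ref{t:FFR}(ii) applied to a regular nilpotent $\chi$. The equations therefore form a regular sequence, and Weyl's dimension formula gives
$$\dim A/R_+A=\prod_{\alpha\in\Delta_+}\frac{\alpha(\lambda+\rho)}{\alpha(\rho)}=n.$$
By the graded Nakayama lemma, $A$ is spanned over $R$ by $n$ elements $b_1,\dots,b_n$.

\emph{Their images are independent.} For regular $\chi$, the commutative algebra $\B^\lambda_\chi\subset\End V(\lambda)$ has a cyclic vector, so it has dimension $n$. The $n$ operators $b_i(\chi)$ span it and hence form a basis. If $\sum r_ib_i$ maps to zero in $\B^\lambda$, with $r_i\in R$, then $r_i(\chi)=0$ for all regular $\chi$, so all $r_i=0$. This proves the first isomorphism. The second follows because its left-hand side is spanned by the $b_i$.
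\end{proof}

\begin{remark}
No-monodromy equations of these degrees appear in \cite[\S2.9]{FG}. The comparison with Weyl's formula is taken from the proof of \cite[Corollary 2]{FFR}, and Theorem \ref{t:pres} is a version in families of the description of annihilators given there. The proof also shows that $\B^\lambda$ is free over $R$, as stated in \cite[Theorem 2.1]{Ha}. What matters for us is that the equations are normalized by the uniqueness in Lemma \ref{l:normal}.
\end{remark}

\begin{example}\label{ex:sl2}
For the two-dimensional representation of $\mathfrak{sl}_2$, the oper is the equation
$$\psi''=\bigl(\tfrac34t^{-2}+x_{1,1}t^{-1}+x_{1,2}\bigr)\psi.$$
Substituting $\psi=t^{-1/2}(1+c_1t+\cdots)$ gives $c_1=-x_{1,1}$ and then the obstruction $x_{1,2}-x_{1,1}^2$. Thus $\B^\lambda=\C[x_{1,1},x_{1,2}]/(x_{1,2}-x_{1,1}^2)$.
\end{example}

\section{Coinvariants of generalized Gaudin algebras}\label{s:coinv}

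\subsection{Dynkin automorphisms}
Let $\sigma$ act on $\g$ and on $\g^\vee$ by the same permutation of the Chevalley generators. It then acts on the Gaudin algebras of $\g^\vee$. If $\sigma\lambda=\lambda$, it also acts on $V(\lambda)$, fixing the highest weight vector, and on $\B^\lambda$. We mark objects attached to $\g_\sigma$ and $\g_\sigma^\vee$ with a prime.

The algebra $\g_\sigma$ is simple, with Cartan subalgebra $\h^\sigma$ and simple roots $\alpha_i|_{\h^\sigma}$. Its negative simple root vectors are the sums of the $f_i$ over $\sigma$-orbits \cite[\S8.3]{Ka}. Consequently the dominant weights of $\g_\sigma^\vee$ are the $\sigma$-invariant dominant weights of $\g^\vee$, and the triple $\{p_{-1},2\rho,p_1\}$ is the same for $\g$ and $\g_\sigma$. In particular,
$$\cc'=\cc^\sigma$$
as graded spaces. By uniqueness of canonical representatives, $\Mi$ and $P$ commute with $\sigma$ and restrict to $\Mi'$ and $P'$ on $\sigma$-fixed points. We choose the $p_j$ to be eigenvectors of $\sigma$, so that the fixed ones form a basis of $\cc'$.

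\begin{proposition}\label{p:equiv}
The isomorphisms of Theorems \ref{t:FF}, \ref{t:FFT} and \ref{t:pres} commute with $\sigma$, provided that $\lambda$ and $\chi$ are $\sigma$-invariant.
\end{proposition}

\begin{proof}
The map $\HC$ commutes with $\sigma$ because $\sigma$ preserves $\n_-^\vee$ and $\h^\vee$. So does $\Mi^*$, and hence so does $(\Mi^*)^{-1}\circ\HC$. Thus $S_j$ is an eigenvector of $\sigma$ with the same eigenvalue as the coordinate $v_j$. The remaining isomorphisms are defined by applying $\Psi_u$ or the state-field correspondence to the $S_j$, and both operations commute with $\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Let $Y$ be an affine space on which $\sigma$ acts by an affine map of finite order. Take a fixed point as the origin and choose coordinates that are eigenvectors. The elements $b-\sigma b$ generate the same ideal as the non-invariant coordinates. Hence for any $\sigma$-stable ideal $I\subset\C[Y]$,
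\begin{equation}\label{e:coinv}
(\C[Y]/I)_\sigma=\C[Y^\sigma]\big/I|_{Y^\sigma}.
\end{equation}
The same holds for $Y=t^{-n}\cc[[t]]$. Define $\phi$ to be restriction of functions from $\cc[[t]]$ to $\cc[[t]]^\sigma=\cc'[[t]]$. It is graded and commutes with $\tau$. By Proposition \ref{p:equiv}, we may compute all the coinvariants on spaces of opers.

\smallskip
(i) The spaces $t^{-n}\cc[[t]]$ and $\Op^{\mathbf m}$ are defined by bounds on the poles of $v_j$ that depend only on $d_j$. Their fixed subspaces are therefore the corresponding spaces for $\g_\sigma$. Apply \eqref{e:coinv} with $I=0$, and pass to the limit for the two completed algebras.

\smallskip
(ii) Since $P(\lambda+\rho)=P'(\lambda+\rho)$, we have $(\X^\lambda)^\sigma=\X'^{\lambda}$ and $a=a'$. Let $x\in\X'^{\lambda}$. The elements $y'_k,e'_k\in\g_\sigma$ given by Lemma \ref{l:normal} for $\g_\sigma$ also satisfy the conditions of that lemma for $\g$. By uniqueness,
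\begin{equation}\label{e:key}
e|_{\X'^{\lambda}}=e'.
\end{equation}
Theorem \ref{t:pres}, \eqref{e:coinv} and \eqref{e:key} now give graded isomorphisms
$$\B^\lambda(\g^\vee)_\sigma\simeq\bigl(\C[\X^\lambda]/(e)\bigr)_\sigma=\C[\X'^{\lambda}]/(e')\simeq\B^\lambda(\g_\sigma^\vee).$$

\smallskip
(iii) The hypothesis says that $P(\chi)=P'(\chi')$, so $(\X_\chi)^\sigma=\X'_{\chi'}$. Apply \eqref{e:coinv} to $Y=\X_\chi$ with $I=0$, and to $Y=\X^\lambda\cap\X_\chi$ with $I=(e)$.

\smallskip
All the maps above, and the natural maps between the algebras, are restrictions of functions on opers, so they commute with each other. Explicitly, $\phi$ sends $B_{j,k}$ to $B'_{j,k}$ if $\sigma p_j=p_j$, and to $0$ otherwise. The elements $B_{j,d_j}=P_j$ generate $R$. By Theorem \ref{t:FFR}(ii), the element $B_{j,0}\in Z(\g^\vee)$ acts on each $V(\nu)$ by $P_j(\nu+\rho)-\frac14\delta_{j,1}$. So its Harish-Chandra image is $P_j-\frac14\delta_{j,1}$, and the $B_{j,0}$ generate $Z(\g^\vee)$. Since $P|_{\h^\sigma}=P'$, the map $\phi$ is restriction to $\h^\sigma$ on both subalgebras. \qed

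\begin{remark}
Regularity cannot be dropped in (iii). If $\chi=0$ and $\chi'$ is regular nilpotent, then $\B_\chi(\g^\vee)=Z(\g^\vee)$, whose coinvariants have smaller Krull dimension than $\B_{\chi'}(\g_\sigma^\vee)$.
\end{remark}

\begin{remark}
In \cite[Lemma 8.1]{Z}, torsion is excluded by means of a section of $\B^\lambda\to\B^\lambda_\sigma$ induced by the inclusion of the $\sigma$-invariant generators into $\B$. This inclusion does not always descend to $\B^\lambda_\sigma$. For the adjoint representation of $\mathfrak{sl}_3$, the element $B_{1,1}^2-B_{1,2}$ vanishes in $\B^\lambda_\sigma$ by Example \ref{ex:sl2}. It is nonzero in $\B^\lambda$, because $B_{1,2}(\chi)$ is a scalar and $B_{1,1}(\chi)$ is a nonzero multiple of $\ad\chi$. The proof above needs no such section.
\end{remark}

\section{Jantzen's twining formula}\label{s:jantzen}

As in \cite[\S8]{Z}, we count $\sigma$-stable eigenlines and use an invariant cyclic vector to determine how $\sigma$ acts on them. Here the weight of an eigenline is read off directly from its oper.

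\begin{theorem}[\cite{Ja}]
Let $\lambda$ be a $\sigma$-invariant dominant weight, and let $W(\lambda)$ be the irreducible $\g_\sigma^\vee$-module of highest weight $\lambda$. For every $\mu\in\h^\sigma$,
$$\operatorname{tr}(\sigma|V_\mu(\lambda))=\dim W_\mu(\lambda).$$
\end{theorem}

\begin{proof}
Identify $(\g^\vee)^*$ with $\g^\vee$ by the Killing form, and let $f$ be the sum of the negative Chevalley generators of $\g^\vee$. The highest weight vector $v_\lambda$ is cyclic for $\B_f$ \cite[proof of Corollary 2]{FFR}. It is therefore cyclic for $\B_{f+\chi}$, where $\chi=\varepsilon\rho$ and $\varepsilon>0$ is small. There is a unique $g\in\exp\n_-^\vee$ with $g(f+\chi)=\chi$, and by uniqueness $g$ is $\sigma$-invariant. So $w=gv_\lambda$ is a $\sigma$-invariant cyclic vector for $\B_\chi$.

By Theorem \ref{t:FFR}, $V(\lambda)$ is a direct sum of eigenlines $L_x$, indexed by the zeros $x$ of $e$ in $\X^\lambda\cap\X_\chi$. We have $\sigma L_x=L_{\sigma x}$. The component of $w$ in each $L_x$ is nonzero, so $\sigma$ acts trivially on $L_x$ whenever $\sigma x=x$. By \eqref{e:key} and Theorem \ref{t:FFR} for $\g_\sigma^\vee$, these fixed points index the eigenlines $L'_x$ of $W(\lambda)$.

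Since $\chi\in\h$ is regular, the elements $B_{j,d_j-1}(\chi)=d_\chi P_j$ form a basis of $\h^\vee$. Hence each $L_x$ is a weight line, and its weight is $\mu$ if and only if
$$\sum_jx_{j,d_j-1}\,p_j=d_\chi P(\mu).$$
As $P|_{\h^\sigma}=P'$, for $\sigma$-fixed $x$ this is also the condition that $L'_x$ has weight $\mu$. Both sides of the formula therefore count the $\sigma$-fixed $x$ satisfying this condition.
\end{proof}

\end{document}
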